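\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\LR}{\mathrm{LR}}
\DeclareMathOperator{\evac}{evac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\sym}{sym}

\title[The cost of the hidden LR symmetries]{The cost of the hidden symmetries\\ of Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azenhas, Conflitti and Mamede constructed an action of $\Z_2\times D_3$ on Littlewood--Richardson (LR) tableaux in which an index two subgroup $H$ acts in linear time, while the other coset reduces to the Sch\"utzenberger involution. We prove that the two cosets have different costs. On hives of size $d$, the elements of $H$ need $O(d^2)$ additions and subtractions. Each of the other six elements needs $\Omega(d^2\log d)$, even when comparisons are free. For in-place programs that preserve the canonical $2$-form on hives, a class containing the Bender--Knuth algorithm and all sequences of cluster mutations, we determine the exact order: the other coset costs between $(1/18-o(1))d^3$ and $d^3/6$. This gives, for that class, the cubic lower bound asked for by Pak and Vallejo.
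\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to supply lower bounds for the Littlewood--Richardson (LR) symmetries studied by Pak and Vallejo \cite{PV1,PV2} and by Azenhas, Conflitti and Mamede \cite{ACM}.

An LR tableau with $d$ rows is described by $\Theta(d^2)$ integers. Pak and Vallejo showed that the cyclic symmetries take $O(d^2)$ operations on these integers, which is linear cost. They also showed that commutativity is linearly equivalent to evacuation, RSK and \emph{jeu de taquin}, all of which take $O(d^3)$ operations. They asked for an $\Omega(d^3)$ lower bound \cite[Section 7]{PV1}, and suggested in the final remarks of \cite{PV2} that it might be attainable for a suitably restricted class of algorithms. The paper \cite{ACM} extends the reductions to all twelve symmetries and calls six of them difficult, because no simple way to exhibit them is known. To our knowledge, no superlinear lower bound has been proved for any of these maps.

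\subsection{The set $\mathcal{LR}$ and the action of $\Z_2\times D_3$}
Let $0<d<n-d$. For partitions $\mu,\nu,\lambda$ in a fixed rectangle, $\LR(\mu,\nu,\lambda)$ is the set of LR tableaux of shape $\lambda^\vee/\mu$ and content $\nu$, where $\lambda^\vee$ is the complement of $\lambda$. Let $\mathcal{LR}_{d,n}$ be the disjoint union of these sets for the rectangles $d\times(n-d)$ and $(n-d)\times d$.

The group $\Z_2\times D_3$ transposes and permutes the three partitions. The main result of \cite{ACM} lifts this to an action $\varpi$ on $\mathcal{LR}_{d,n}$, generated by involutions $\spadesuit,\blacklozenge,\rho$ which send $\LR(\mu,\nu,\lambda)$ respectively to
\[
\LR(\nu^t,\mu^t,\lambda^t),\qquad \LR(\lambda^t,\nu^t,\mu^t),\qquad \LR(\lambda,\nu,\mu).
\]
The index two subgroup $H$ acts as $\langle\spadesuit,\blacklozenge\rangle\simeq D_3$. The other coset acts as $\varpi(H)\rho$. It consists of the \emph{hidden} symmetries and contains all the LR commuters and transposers compared in \cite{ACM}.

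\subsection{The cost of the $H$-action and of the other coset}
For $T\in\LR(\mu,\nu,\lambda)$ in the rectangle $d\times(n-d)$ and $0\le i\le j\le d$, let $z_{ij}$ be the number of entries $\le i$ in the first $j$ rows of $T$. The \emph{code} of $T$ is the array $(n,\mu,(z_{ij}))$. It is equivalent to $n$ together with the hive $h_{ij}=\mu_1+\dots+\mu_j+z_{ij}$; see \cite{PV1}. The tableau $\blacklozenge T$, which lies in the transposed rectangle, gets the same code with a marker bit. Thus every symmetry has $\Theta(d^2)$ inputs and outputs, however large $n$ is.

\begin{definition}
The \emph{additive cost} $\add_d(g)$ is the least $S$ such that, for every $n$ and every $T\in\mathcal{LR}_{d,n}$, the code of $\varpi(g)T$ can be obtained from the code of $T$ and the constant $1$ by at most $S$ additions and subtractions.
\end{definition}

The operations may depend on $T$ in any way. So $\add_d(g)$ bounds from below every algorithm built from additions, subtractions, comparisons, maxima, minima and data movement.

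For the second measure we let codes be real. They then fill a convex polyhedral cone, on which the symmetries are piecewise linear. The \emph{interior} coordinates are the $z_{ij}$ with $0<i<j<d$; they form a vector $z$ in a space $V$. The remaining coordinates form the \emph{boundary} $b$. The space $V$ carries the alternating form of the hive quiver,
\begin{equation}\label{omega}
\omega=\sum_{0\le i\le j<d}\bigl(z_{ij}\wedge z_{i,j+1}+z_{i,j+1}\wedge z_{i+1,j+1}+z_{i+1,j+1}\wedge z_{ij}\bigr),
\end{equation}
where non-interior coordinates are read as $0$.

\begin{definition}\label{def:sym}
An \emph{in-place program} is a finite sequence of instructions of the following two kinds, with $b$ as a read-only parameter.
\begin{itemize}
\item[(L)] $z\mapsto Az+a(b)$, with $A$ and $a$ linear and $A$ invertible. The cost is $0$.
\item[(U)] $z\mapsto z+f(b,z)$, where $f$ is continuous and piecewise linear, changes only the coordinates in a set $P$, and does not depend on those coordinates. The cost is $|P|$.
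\end{itemize}
The program is \emph{symplectic} if there are alternating forms $\omega_0=\omega,\omega_1,\omega_2,\dots$ on $V$ such that the $z$-derivative $J$ of every linear piece of the $s$th instruction satisfies $J^*\omega_s=\omega_{s-1}$. We write $\sym_d(g)$ for the least cost of a symplectic program that computes the interior coordinates of $\varpi(g)$ on the cone of unmarked codes.
\end{definition}

The usual Bender--Knuth algorithm is such a program (Lemma \ref{BK}). So is any sequence of tropical cluster mutations starting from the hive quiver, at cost one per mutation, because a mutation carries the form of a quiver to that of the mutated quiver \cite{GSV,FG}. The definition allows more: linear algebra is free, and $f$ may be arbitrarily complicated.

\begin{theorem}\label{main}
There is a constant $c>0$ such that the following holds for all $g\in\Z_2\times D_3$ and all large $d$.
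\begin{itemize}
\item[(a)] If $g\in H$, then $\add_d(g)=O(d^2)$ and $\sym_d(g)=0$.
\item[(b)] If $g\notin H$, then $\add_d(g)\ge c\,d^2\log d$.
\item[(c)] If $g\notin H$, then $\dfrac{d^3}{18}-O(d^{5/2})\le\sym_d(g)\le\dbinom d3$.
\end{itemize}
In particular, in either measure, $g$ has linear cost if and only if $g\in H$.
\end{theorem}

Part (a) is essentially contained in \cite{PV1,ACM}; parts (b) and (c) are new. The cubic bound for unrestricted algorithms remains open, and (b) does not cover algorithms that multiply or manipulate bits. The lower bounds concern the maps $\varpi(g)$, not every possible bijection between the same sets.

Part (b) uses Morgenstern's determinant method \cite{Mo}, in the spectral form introduced by Chazelle \cite{Ch}. We apply it to a variant of Brady's dyadic Radon transform \cite{Br}, which we find inside evacuation. Khanipov \cite{Kh} proved a bound of the same order for Brady's transform when subtraction is forbidden; here subtraction must be allowed. Part (c) uses the Maslov index as the winding of a determinant \cite{Ar}. The relation of evacuation to the octahedron recurrence is due to Henriques and Kamnitzer \cite{HK}, and its cluster interpretation to Goncharov and Shen \cite{GS}.

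\subsection{Organization}
Section \ref{sec:pre} proves (a) and reduces the rest of the theorem to evacuation. Section \ref{sec:add} proves (b), and Section \ref{sec:sym} proves (c). These last two sections are independent of each other.

\section{Preliminaries on companion tableaux and evacuation}\label{sec:pre}

\subsection{The action on codes}
The \emph{right companion} of $T$ is the semistandard tableau $G$ of shape $\nu$ whose $i$th row lists the rows in which the letters $i$ of $T$ lie. Hence $z_{ij}$ is also the number of entries $\le j$ in the first $i$ rows of $G$. We use three facts from \cite{ACM}.
\begin{itemize}
\item[(i)] The involutions $\rho$ and $\blacklozenge$ commute (Theorem 5.3 there).
\item[(ii)] The right companion of $\rho T$ is the evacuation $\evac G$ on the alphabet $[d]$ (Theorem 5.6).
\item[(iii)] The right companion of $\blacklozenge\spadesuit T\in\LR(\lambda,\mu,\nu)$ is the left companion of $T$ (Theorem 7.3). Its entries $\le j$ fill the shape formed, in the last $j$ rows of $T$, by $\mu$ and the entries $\le d-j$.
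\end{itemize}

By (iii), the code $(n,\lambda,(z'_{ij}))$ of $\blacklozenge\spadesuit T$ is given by
\[
\lambda_j=n-d-h_{d-j+1,d-j+1}+h_{d-j,d-j},\qquad z'_{ij}=h_{d-j,d-j+i}-h_{d-j,d-j}.
\]
This is the rotation of the hive. It takes $O(d^2)$ additions and subtractions, and it is an instruction of type (L). The map $\blacklozenge$ changes only the marker bit.

Every element of $\varpi(H)$ has the form $\blacklozenge^e(\blacklozenge\spadesuit)^r$, so Theorem \ref{main}(a) follows. By (i), each element outside $H$ acts on a code as $\rho$ followed by a power of the rotation. It is therefore enough to prove (b) and (c) for $\rho$, which by (ii) acts on $(z_{ij})$ as evacuation.

\subsection{Two descriptions of evacuation}
Let $a_{ij}=z_{ij}-z_{i-1,j}$ be the Gelfand--Tsetlin pattern of $G$. The Bender--Knuth involution $t_j$ replaces each $a_{ij}$, $1\le i\le j$, with
\[
\min(a_{i,j+1},a_{i-1,j-1})+\max(a_{i,j-1},a_{i+1,j+1})-a_{ij},
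\]
undefined terms being omitted. Moreover, $\evac=t_1(t_2t_1)\cdots(t_{d-1}\cdots t_1)$; see \cite{BK}. Summing over $i$, we see that $t_j$ acts by
\begin{equation}\label{oct}
z_{ij}\mapsto\max(z_{i,j-1}+z_{i,j+1},\ z_{i-1,j-1}+z_{i+1,j+1})-z_{ij}\qquad(0<i<j)
\end{equation}
and $z_{jj}\mapsto z_{j-1,j-1}+z_{j+1,j+1}-z_{jj}$.

For the second description, recall that the entries $\le d-a$ of $\evac G$ fill the shape of the rectification of the entries $>a$ of $G$ \cite[Appendix A.1]{Fu}. Greene's theorem \cite[Section 3.1]{Fu} then gives the following.

\begin{proposition}\label{greene}
The coordinate $z_{K,d-a}$ of $\evac G$ is the largest size of a union of $K$ weakly increasing subsequences among the letters $>a$ of the row word of $G$. Here rows are read from the last to the first, each from left to right.
\end{proposition}

\section{Dyadic line sums and the additive cost of the hidden symmetries}\label{sec:add}

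In this section $c_1,c_2,\dots$ are positive constants.

\subsection{Dyadic line sums and their singular values}
For $N$ a power of $2$, define nested sets $S_0\subset\dots\subset S_N=[N]$, with $|S_j|=j$, by the recursion
\[
S^{(2N)}_j=S^{(N)}_{\lceil j/2\rceil}\cup\bigl(N+S^{(N)}_{\lfloor j/2\rfloor}\bigr).
\]
For instance, when $N=4$ the elements enter in the order $1,3,2,4$. Put $s_j(c)=|S_j\cap[1,c]|$ for $0\le c\le N$. For functions $\theta_0,\dots,\theta_N$ on $\Z/N$, let
\begin{equation}\label{radon}
(\mathcal R\theta)(i,j)=\sum_{c=0}^N\theta_c\bigl(i+s_j(c)\bigr),\qquad i\in\Z/N,\quad 0\le j\le N.
\end{equation}

\begin{proposition}\label{sing}
For large $N$, at least $c_1N^2$ singular values of $\mathcal R$ are at least $c_1N^{3/8}$.
\end{proposition}

We prove this with an indefinite quadratic form that grows by the factor $\gamma=2^{3/4}$ at each level of the recursion. Let $\psi$ be the odd function with
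\[
\psi(t)=1+\frac1{t^{1/4}}-\frac1{1+t^{1/4}}\quad(t>0),
\]
and let $r(y)=\psi(y+1)-\psi(y-1)$. The function $r$ is even and locally integrable. It exceeds $2$ on $(-1,1)$, and $r(y)\sim-|y|^{-3/2}$ as $|y|\to\infty$. For $t>0$,
\[
\kappa(t):=2\psi(2t)-\gamma\psi(t)=2-\gamma+\gamma\Bigl(\frac1{1+t^{1/4}}-\frac1{2^{-1/4}+t^{1/4}}\Bigr).
\]
Thus $\kappa$ extends to an odd, continuous, strictly increasing function on $\R$. Consequently
\begin{equation}\label{slack}
2r(2y+1)+2r(2y-1)-\gamma r(y)=\kappa(y+1)-\kappa(y-1)>0.
\end{equation}
For $\eta>0$, let $R$ be the $2\pi$-periodic function with $R(x)=r(x/\eta)$ on $[-\pi,\pi]$.

\begin{lemma}\label{ineq}
There is $\eta_0\in(0,1)$ such that, for $0<\eta\le\eta_0$, almost every $|x|\le\pi/2$ and all $u,v\in\mathbb C$,
\begin{multline*}
2R(2x+\eta)\,|u\cos a+v\sin a|^2+2R(2x-\eta)\,|u\cos b-v\sin b|^2\\
\ge\gamma\bigl(R(x)|u|^2+R(x+\pi)|v|^2\bigr),
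\end{multline*}
where $a=(x+\eta)/2$ and $b=(x-\eta)/2$.
\end{lemma}

\begin{proof}
Let $E$ be the left side minus the right side.

First suppose $|x|\ge Y\eta$, with $Y$ large. Put
\[
u'=(\eta/|x|)^{3/4}u,\qquad v'=(\eta/(\pi-|x|))^{3/4}v.
\]
Use the asymptotics of $r$ and $a,b=(x/2)(1+O(1/Y))$. The leading cross terms cancel, and uniformly as $Y\to\infty$,
\[
E=(\gamma-\alpha)|u'|^2+(\gamma-\beta)|v'|^2+o(1)(|u'|^2+|v'|^2).
\]
Here $\alpha=\sqrt2\cos^2(x/2)\le\sqrt2$ and
\[
\beta=4\sin^2\frac x2\,\Bigl(\frac{\pi-|x|}{2|x|}\Bigr)^{3/2}\le\Bigl(\frac{|x|(\pi-|x|)^3}8\Bigr)^{1/2}\le\Bigl(\frac{27\pi^4}{2048}\Bigr)^{1/2}<\sqrt2.
\]
Since $\gamma>\sqrt2$, we can fix $Y$ so that $E\ge0$ in this range.

Now let $x=\eta y$ with $|y|\le Y$, and let $\eta\to0$. Write
\[
E=E_{11}|u|^2+2E_{12}\operatorname{Re}(u\bar v)+E_{22}|v|^2.
\]
We have $a=\eta(y+1)/2$ and $b=\eta(y-1)/2$. Since $t\psi(t)$ is bounded on bounded sets,
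\[
E_{12}=\psi(2y+2)\sin2a+\psi(2y-2)\sin2b-2\psi(2y)\sin(\eta y)\cos\eta=O(\eta).
\]
For the same reason, $\Sigma:=2r(2y+1)\sin^2a+2r(2y-1)\sin^2b$ satisfies
\[
\Sigma=2\psi(2y+2)\sin^2a-2\psi(2y-2)\sin^2b-2\psi(2y)\sin(\eta y)\sin\eta=O(\eta^2).
\]
By \eqref{slack} and compactness, $E_{11}=\kappa(y+1)-\kappa(y-1)-\Sigma\ge c_2$ for small $\eta$. Also $E_{22}=\Sigma-\gamma R(x+\pi)\ge c_3\eta^{3/2}$. Hence $E_{11}E_{22}\ge E_{12}^2$ for small $\eta$, so $E\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sing}]
The Fourier transform on $\Z/N$ splits $\mathcal R$ into the blocks
\[
M_N=\bigl(\zeta^{s_j(c)}\bigr)_{0\le j,c\le N},\qquad \zeta^N=1.
\]
For $\Omega(N)$ of these, $\zeta=e^{2\ii\eta}$ with $\eta\in[\eta_0/2,\eta_0]$. We show, uniformly for $\eta$ in this interval, that $M_N$ has $\Omega(N)$ singular values of size $\Omega(N^{3/8})$.

For a finitely supported $f:\Z\to\mathbb C$, put
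\[
\hat f(x)=\sum_jf(j)e^{\ii j(x+\eta)},\qquad Q(f)=\int_{-\pi}^{\pi}R(x)|\hat f(x)|^2\,dx.
\]

\emph{Step 1: one level of the recursion.} Define
\[
f_0(k)=f(2k-1)+f(2k),\qquad f_1(k)=\zeta^kf(2k)+\zeta^{k+1}f(2k+1).
\]
If $f$ is supported on $[0,2N]$, then $f_0,f_1$ are supported on $[0,N]$, and for $0\le c\le N$,
\begin{equation}\label{split}
(M_{2N}^Tf)(c)=(M_N^Tf_0)(c),\qquad (M_{2N}^Tf)(N+c)=(M_N^Tf_1)(c).
\end{equation}
Let $F_e$ and $F_o$ be the contributions of the even and odd $j$ to $\hat f(x)$, so that $\hat f(x+\pi)=F_e-F_o$. Put $u=\hat f(x)$ and $v=-\ii\hat f(x+\pi)$. With $a,b$ as in Lemma \ref{ineq},
\begin{align*}
\hat f_0(2x+\eta)&=F_e+e^{2\ii a}F_o=e^{\ii a}(u\cos a+v\sin a),\\
\hat f_1(2x-\eta)&=F_e+e^{-2\ii b}F_o=e^{-\ii b}(u\cos b-v\sin b).
\end{align*}
Integrating Lemma \ref{ineq} over $|x|\le\pi/2$ gives $Q(f_0)+Q(f_1)\ge\gamma Q(f)$.

\emph{Step 2: iteration.} Let $\|y\|_*^2=\sum_{c=1}^N(|y(c-1)|^2+|y(c)|^2)$. This quantity is additive under \eqref{split}. For $N=1$ we have
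\[
\|M_1^Tf\|_*^2=|f(0)+f(1)|^2+|f(0)+\zeta f(1)|^2\ge c_4Q(f),
\]
because $\zeta$ is bounded away from $1$ and $\|R\|_1$ is bounded. By induction, for $f$ supported on $[0,N]$,
\begin{equation}\label{gain}
2\|M_N^Tf\|^2\ge\|M_N^Tf\|_*^2\ge c_4N^{3/4}Q(f).
\end{equation}

\emph{Step 3: a large subspace on which $Q$ is positive.} The function $R(x)\sin^2a\sin^2b$ is bounded. It is nonnegative on $|x|\le\eta$ and bounded below by a positive constant on $|x|\le\eta/2$.

Fix an integer $D\ge4\pi/\eta_0$, so that every coset of $(2\pi/D)\Z$ meets $[-\eta/2,\eta/2]$. For an integer $k$, let $p$ be a sequence supported on $[0,k+2]$ with $|\hat p(x)|=|\sin a\,\sin b\,\cos^k(x/2)|$. Then, almost everywhere,
\[
\sum_{l=0}^{D-1}(R|\hat p|^2)\Bigl(x+\frac{2\pi l}D\Bigr)\ge c_5\cos^{2k}\frac\eta4-c_6D\cos^{2k}\frac\eta2.
\]
Fix $k$ so that the right side is positive for all $\eta\in[\eta_0/2,\eta_0]$.

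For $f=\sum_l\sigma_l\,p(\cdot-lD)$, the function $\hat f$ is $\hat p$ times a $2\pi/D$-periodic function. Parseval's identity therefore gives
\[
Q(f)\ge c_7\sum_l|\sigma_l|^2\ge c_8\|f\|^2.
\]
Such $f$ supported on $[0,N]$ form a space of dimension at least $(N-k-2)/D$. The result follows from \eqref{gain} and the min--max principle.
\end{proof}

\subsection{Evacuation computes the dyadic line sums}

\begin{proposition}\label{embed}
Let $d\ge7N+1$. Given integers $B$ and $\theta_c(i)$ with $0\le\theta_c(i)<B$, one can build the code of an LR tableau $T$ with $d$ rows, and recover $\mathcal R\theta$ from $B$ and the code of $\rho T$, using $O(d^2)$ additions and subtractions.
\end{proposition}

\begin{proof}
We first build a matrix $A$ with $4N$ rows and $3N+1$ columns. From left to right, its columns are $N$ \emph{early} columns, then \emph{reading} column $0$, \emph{selector} $1$, reading column $1$, and so on up to selector $N$ and reading column $N$. The $2N$ early and selector columns are called \emph{marked}.

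In the first $2N$ rows, the only nonzero entries are \emph{markers}: the $l$th marked column from the right has one in row $l$. The markers form an antichain in the product order on cells. Their values are the numbers $32N^3Bl$, $1\le l\le 2N$. We assign these so that the early markers are the heaviest and, for each $j$, the $j$ heaviest selectors are those in $S_j$.

The last $2N$ rows form the \emph{block}. Index them by $u=1,\dots,2N$, starting from the last row. The entry in block row $u$ is $(2N+1-u)B$, increased by $\theta_c(u)$ in reading column $c$. The entries of the block sum to less than $32N^3B$.

For $0\le i,j\le N$, delete the first $N-i$ columns, and let $\Gamma(i,j)$ be the largest weight of a union of $i+j$ chains in what remains. Each chain contains at most one marker. So an optimal union contains exactly the $i+j$ heaviest markers, namely the $i$ early ones and the selectors in $S_j$. Let their columns be $m_1<\dots<m_{i+j}$. Inside the block, the $l$th chain is confined to columns $\ge m_l$.

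Each chain meets an antidiagonal of the block at most once. Along an antidiagonal, $u$ increases with the column and the entries strictly decrease. The $l$th used cell on it, counted from the left, has $u\ge l$ and column $\ge m_l$. The first cell with these two properties lies on the hook
\[
\{u\ge l,\ \text{column}=m_l\}\ \cup\ \{u=l,\ \text{column}\ge m_l\}.
\]
These hooks are disjoint chains that extend the markers, so their union is optimal.

In reading column $c$ the hooks occupy $u=1,\dots,i+s_j(c)$. If $\Gamma_0$ denotes $\Gamma$ for $\theta=0$, then
\[
(\Gamma-\Gamma_0)(i,j)=\sum_{c=0}^N\ \sum_{u=1}^{i+s_j(c)}\theta_c(u).
\]
Taking differences in $i$ gives \eqref{radon}.

To obtain $\Gamma_0$ cheaply, note that it is the weight of the chosen markers and their hooks. When $\theta=0$, a hook with corner $(l,m)$ has weight
\[
\Bigl(\tbinom{2N+2-l}{2}+(2N+1-l)(3N+1-m)\Bigr)B.
\]
Thus $\Gamma_0(i,j)/B$ is an explicit integer of size $N^{O(1)}$, independent of $B$ and $\theta$. Tabulate the numbers $aN^eB$ for $0\le a<N$ and $e=O(1)$, using $O(N)$ additions. Each $\Gamma_0(i,j)$ then takes $O(1)$ further additions.

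It remains to realize $\Gamma$ by evacuation. Define a tableau $G$ with $4N$ rows, starting from the last. Row $p$ begins with as many letters $p$ as row $p+1$ has boxes. It continues with $A_{4N+1-p,\,m}$ letters $4N+m$, for $m=1,\dots,3N+1$. Then $G$ is semistandard on $[d]$, and the letters $>4N$ of its row word list the rows of $A$ in order. By Proposition \ref{greene}, $\Gamma(i,j)$ is the coordinate $z_{i+j,\,d-5N+i}$ of $\evac G$.

Finally, let $\nu$ be the shape of $G$, and put $\mu_j=(d-j)|\nu|$ and $n=d+d|\nu|$. The filling with inner shape $\mu$ and companion $G$ has a Yamanouchi word and no two boxes in one column. It is therefore an LR tableau $T$. Its code consists of partial sums that take $O(d^2)$ additions.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
Let $N$ be the largest power of $2$ with $7N+1\le d$. By Proposition \ref{embed}, at every integer point of the cone $0\le\theta_c(i)<B$, some sequence of at most
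\[
S=\add_d(\rho)+O(d^2)
\]
additions and subtractions produces $\mathcal R\theta$ from $B$, $\theta$ and $1$.

There are finitely many such sequences, and each computes an affine function of $(B,\theta)$. Finitely many affine hyperplanes cannot cover the integer points of the cone. Hence one sequence computes $\mathcal R\theta$ identically. Replace its inputs $B$ and $1$ by $0$. We obtain linear forms $\ell_1,\dots,\ell_S$ in $\theta$, each a sum or difference of earlier forms, coordinates or $0$. The rows of $\mathcal R$ are distinct and all occur among these forms.

Put $C_s=I+\sum_{t\le s}\ell_t^T\ell_t$. Every form $\ell$ available after step $s$ satisfies $\ell C_s^{-1}\ell^T\le1$. By the triangle inequality,
\[
\det C_{s+1}=(1+\ell_{s+1}C_s^{-1}\ell_{s+1}^T)\det C_s\le5\det C_s.
\]
Together with Proposition \ref{sing}, this gives
\[
5^S\ge\det(I+\mathcal R^T\mathcal R)\ge(c_1^2N^{3/4})^{c_1N^2}.
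\]
Hence $S=\Omega(d^2\log d)$, and the same holds for $\add_d(\rho)$. \qed

\begin{remark}
The numbers $\Gamma(i,j)$ can also be read from the RSK insertion tableau of $A$ rotated by $\pi$. So RSK on $d\times d$ matrices, and \emph{jeu de taquin} rectification, also need $\Omega(d^2\log d)$ additions and subtractions.
\end{remark}

\section{The Maslov index and the symplectic cost of the hidden symmetries}\label{sec:sym}

We attach to evacuation a winding number that does not depend on the program computing it. Each unit of cost contributes at most $\pi$ to this number. We then estimate it on the Bender--Knuth program.

\subsection{The Bender--Knuth program}
Let $u,v,w$ be rows $j-1,j,j+1$ of the array $(z_{ij})$, so that $v_i=z_{ij}$. For $0<i<j$, put
\[
P_i=u_i+w_i,\qquad \ell_i=u_{i-1}+w_{i+1}-P_i.
\]
By \eqref{oct}, $t_j$ is the instruction $v_i\mapsto P_i-v_i$ of type (L), followed by the instruction $v_i\mapsto v_i+\max(0,\ell_i)$ of type (U). The non-interior entries stay linear functions of $b$. So evacuation is an in-place program of cost
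\[
\sum_{j=1}^{d-1}(d-j)(j-1)=\binom d3.
\]

\begin{lemma}\label{BK}
This program is symplectic, with final form $-\omega$. The form $\omega_s$ in force at an update $v_i\mapsto v_i+\max(0,\ell_i)$ satisfies $\omega_s(e,\cdot)=\ell_i$ on $V$, where $e$ is the coordinate vector of $v_i$.
\end{lemma}

\begin{proof}
Regard all entries as linear forms on $V$, the non-interior ones being $0$. Put
\[
K(v)=\sum_iv_i\wedge v_{i+1},\qquad \Omega(v,w)=\sum_iv_i\wedge(w_i-w_{i+1})+\tfrac12K(v)+\tfrac12K(w).
\]
Then $\omega=\Omega_1+\dots+\Omega_d$, where $\Omega_j$ is $\Omega$ of rows $j-1$ and $j$. Note that $\Omega_1=0$. Directly from the definition,
\begin{equation}\label{strip}
\Omega(v,w)-\Omega(u,v)=-\sum_iv_i\wedge\ell_i+\tfrac12\bigl(K(w)-K(u)\bigr).
\end{equation}

Let $v_i'=P_i-v_i+\tau_i\ell_i$, with arbitrary real $\tau_i$. Then
\[
\sum_{i=1}^{j-1}(v_i+v_i')\wedge\ell_i=\sum_{i=1}^{j-1}(u_i+w_i)\wedge(u_{i-1}+w_{i+1})=K(w)-K(u),
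\]
because the mixed terms telescope and $u_0=u_{j-1}=0$. Adding \eqref{strip} for $v$ and for $v'$ yields
\[
-\Omega(u,v)+\Omega(v,w)=\Omega(u,v')-\Omega(v',w).
\]
So every linear piece of $t_j$ carries a form $\sum_k\varepsilon_k\Omega_k$ with $(\varepsilon_j,\varepsilon_{j+1})=(-1,1)$ to the form with these two signs exchanged. By \eqref{strip}, the part of the new form that involves $v'$ is $\sum_iv_i'\wedge\ell_i$. This gives $\omega_s(e,\cdot)=\ell_i$.

Since $\Omega_1=0$, we may set $\varepsilon_1=-1$ before each sweep $t_1,t_2,\dots,t_k$. That sweep moves the minus sign to position $k+1$. After the sweeps $k=d-1,\dots,1$, the form is $-\omega$.
\end{proof}

This proves the upper bound in Theorem \ref{main}(c).

\subsection{A winding number independent of the program}
Let $\mathcal S=\{J\in\operatorname{End}V:J^*\omega=-\omega\}$. Let $J(\tau)\in\mathcal S$ be the $z$-derivative of the Bender--Knuth program with every $\max(0,\ell_i)$ replaced by $\tau\ell_i$.

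Let $2r$ be the rank of $\omega$, and give $\R^{2r}$ the form
\[
\omega_{\rm st}\bigl((\alpha,\beta),(\alpha',\beta')\bigr)=\alpha\cdot\beta'-\beta\cdot\alpha'.
\]
Choose $\iota:\R^{2r}\to V$ with $\iota^*\omega=\omega_{\rm st}$. Let $\Pi:V\to\R^{2r}$ be the linear map with kernel $\ker\omega$ and $\Pi J(0)\iota=I$. Then $\Pi^*\omega_{\rm st}=-\omega$.

For $J\in\mathcal S$, the matrix $\Pi J\iota=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ is symplectic. Put
\[
\delta(J)=\det(A+\ii B).
\]
This is nonzero, since $(A+\ii B)(A-\ii B)^T=AA^T+BB^T$ is positive definite.

\begin{proposition}\label{wind}
If a symplectic program of cost $S$ computes evacuation, then the argument of $\delta(J(\tau))$ changes by at most $\pi S$ as $\tau$ goes from $0$ to $1$.
\end{proposition}

\begin{proof}
At a generic code the program has the same invertible derivative as the Bender--Knuth program. Its final form is therefore $-\omega$.

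\emph{Step 1: a continuous argument.} Let $\mathcal C_s$ be the convex hull of the derivatives of the pieces of the $s$th instruction. We claim that every $J\in\mathcal C_s$ satisfies $J^*\omega_s=\omega_{s-1}$.

Only type (U) needs proof. There the derivatives are $I+E$, where $E$ maps $V$ into $\R^P$ and vanishes on $\R^P$. The product of any two such $E$ is $0$. Hence those $E$ for which $I+E$ preserves $\omega_{s-1}$ form an additive group defined by polynomial equations, and so a linear subspace. This subspace contains $E'-E$ for any two pieces, since $(I+E)^{-1}(I+E')=I+E'-E$. The claim follows.

Multiplication thus maps the convex set $\mathcal C=\prod_s\mathcal C_s$ into $\mathcal S$, and $\delta$ has a continuous argument on $\mathcal C$. For a generic code $X$, let $\vartheta(X)$ be its value at the tuple of derivatives met by $X$.

If one factor moves along a segment in $\mathcal C_s$, the product moves in a direction of rank at most $|P|$. Then $\delta$ is a polynomial of degree at most $|P|$ with no zero on the segment, so its argument changes by at most $\pi|P|$. Moving the factors one at a time, we get
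\begin{equation}\label{budget}
|\vartheta(X)-\vartheta(X')|\le\pi S.
\end{equation}

\emph{Step 2: the difference $\vartheta(X)-\vartheta(X')$ does not depend on the program.} Given two programs, cut the cone of codes into convex polyhedral cells on which both tuples of derivatives are constant. It suffices to treat two cells sharing a facet.

Let $W\subseteq V$ consist of the directions parallel to that facet; its codimension is at most $1$. By continuity, the two derivatives of every initial part of a program agree on $W$. Join the two tuples by a segment in $\mathcal C$. By induction on $s$, each partial product has constant restriction to $W$ along the segment.

The two programs therefore give paths with the same endpoints in a set $\{J\in\mathcal S:J|_W=J_0|_W\}$. This set is convex. Indeed, its elements are $J_0+e\otimes\ell$ for a fixed $\ell$ with kernel $W$, and the condition on $e$ is linear because $\omega(e,e)=0$. So the argument of $\delta$ changes by the same amount along both paths.

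\emph{Step 3: two extreme codes.} Write $(x,y)=(i,j-i)$ and define
\[
X_0:\ z_{ij}=Cxy+C'x-x^2y,\qquad X_1:\ z_{ij}=Cxy+C'x-xy^2.
\]
For $C$ large and $C'$ larger still, both arrays come from strictly interlacing, positive Gelfand--Tsetlin patterns. With $\mu$ widely spaced and $n$ large, they are interior points of the cone.

At $X_0$ we have $P_i=2v_i$ and $\ell_i=-2y<0$. At $X_1$ we have $P_i+\ell_i=2v_i$ and $\ell_i=2x>0$. In both cases $z_{jj}=C'j$, so both arrays are fixed by every $t_j$. Thus every maximum $\max(0,\ell_i)$ in the Bender--Knuth program equals $0$ near $X_0$ and equals $\ell_i$ near $X_1$.

For that program, $\vartheta(X_1)-\vartheta(X_0)$ is therefore the change of argument of $\delta(J(\tau))$. Perturb $X_0$ and $X_1$ to generic points, and apply Step 2 and \eqref{budget}.
\end{proof}

\subsection{The winding of the Bender--Knuth program}
Number the $m=\binom d3$ single-coordinate updates in order of execution. Let $e_s\in V$ be the coordinate vector of the $s$th update, transported to the end of the program by the maps with $\tau=0$. With $\omega'=-\omega$, Lemma \ref{BK} gives
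\[
J(\tau)=T_m\cdots T_1J(0),\qquad T_sz=z+\tau\,\omega'(e_s,z)\,e_s.
\]
Let $\mathcal N$ be the strictly lower triangular matrix with $\mathcal N_{st}=\omega'(e_s,e_t)$ for $s>t$. Put $q(\xi)=\xi^T(I-\mathcal N)\xi$ for $\xi\in\R^m$.

\begin{lemma}\label{index}
Let $\mathcal W\subseteq\R^m$ be a subspace on which $q$ is negative definite and $\sum_s\xi_se_s=0$. Then the argument of $\delta(J(\tau))$ increases by at least $\pi\dim\mathcal W$ on $[0,1]$.
\end{lemma}

\begin{proof}
Write $\Pi e_s=(\alpha_s,\beta_s)$. Let $U$ have columns $\alpha_s$, and let $\Lambda$ have rows $\ii\alpha_s-\beta_s$. Expanding the product of the $T_s$ gives
\[
A+\ii B=I+\tau U(I-\tau\mathcal N)^{-1}\Lambda.
\]
Since $\det(I-\tau\mathcal N)=1$,
\[
\delta(J(\tau))=\det(I-\tau\mathcal N+\tau\Lambda U)=\det(I+\tau Z+\ii\tau U^TU).
\]
Here $Z$ is the real symmetric matrix with $Z_{st}=-\beta_s\cdot\alpha_t$ for $s\le t$. For $\xi\in\mathcal W$ we have $U\xi=0$, and hence $\xi^T(I+Z)\xi=q(\xi)$.

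Replace $U^TU$ by $U^TU+\epsilon I$ with $\epsilon>0$. For $\tau>0$, let $\chi_1,\dots,\chi_m$ be the eigenvalues of $I+\tau Z$ relative to the positive definite matrix $\tau(U^TU+\epsilon I)$. Then $\sum_k\arg(\chi_k+\ii)$, with each term in $(0,\pi)$, is a continuous argument of the perturbed determinant. It tends to $0$ as $\tau\to0$.

At $\tau=1$, the min--max principle shows that at least $\dim\mathcal W$ of the $\chi_k$ tend to $-\infty$ as $\epsilon\to0$. So the change of argument is at least $\pi\dim\mathcal W-o(1)$. The perturbed determinants converge uniformly to the nonvanishing function $\delta(J(\tau))$, and the lemma follows.
\end{proof}

\begin{lemma}\label{negative}
There is such a subspace with $\dim\mathcal W\ge d^3/18-O(d^{5/2})$.
\end{lemma}

\begin{proof}
Place the value held by $z_{ij}$ after $a$ updates at the point $(x,y,t)=(i,\,j-i,\,j+2a)$. These are the lattice points with even coordinate sum in the tetrahedron
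\[
\Delta=\{x,y\ge0,\ \ x+y\le t\le2d-x-y\},
\]
whose volume is $d^3/3$. When row $j$ is updated for the $(a+1)$th time, row $j-1$ has been updated $a+1$ times and row $j+1$ has been updated $a$ times. So the $s$th update involves the six neighbours of an odd point $p_s$.

Write $D_x\varphi(p)$ for the sum of $\varphi$ over the two neighbours of $p$ in direction $x$, and define $D_y$ and $D_t$ likewise. At $p_s$, the update with $\tau=0$ reads $D_t\varphi=D_y\varphi$, and $\ell_i=(D_x-D_y)\varphi$.

Let $\varphi$ be a real function on the even points that vanishes outside $\Delta$ and within distance $2$ of its faces. Put $\xi_s=(D_t-D_y)\varphi(p_s)$. Run the program with $\tau=0$ on the zero input, adding $\xi_s$ at the $s$th update. The values produced are those of $\varphi$. Consequently $\varphi\mapsto\xi$ is injective, the final state $\sum_s\xi_se_s$ is $0$, and $(\mathcal N\xi)_s=(D_x-D_y)\varphi(p_s)$. It follows that
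\begin{equation}\label{wave}
q(\xi)=\bigl\langle\varphi,\,(D_t-D_x)(D_t-D_y)\varphi\bigr\rangle.
\end{equation}

Consider the operator in \eqref{wave} on the torus $(\Z/L)^3$, with $L$ even. Its eigenvalues are
\[
4(\cos k_3-\cos k_1)(\cos k_3-\cos k_2),\qquad k_1,k_2,k_3\in\tfrac{2\pi}L\Z/2\pi\Z.
\]
Such an eigenvalue is negative exactly when $\cos k_3$ lies strictly between the other two cosines. By symmetry, this holds for $L^3/3-O(L^2)$ triples. The operator preserves parity and commutes with a unit translation, so half of these eigenvalues belong to functions on the even points.

Requiring a function to vanish within distance $3$ of the faces of the fundamental cube imposes $O(L^2)$ conditions. Extending it by zero then leaves \eqref{wave} unchanged. So each cube of side $L$ in $\Delta$ supports a negative definite subspace of dimension $L^3/6-O(L^2)$, and disjoint cubes give orthogonal subspaces.

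The tetrahedron contains $d^3/(3L^3)-O(d^2/L^2)$ disjoint cubes. The total dimension is $d^3/18-O(d^3/L+d^2L)$. Take $L$ of order $\sqrt d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(c)}
Lemma \ref{BK} gives $\sym_d(\rho)\le\binom d3$. Proposition \ref{wind}, with Lemmas \ref{index} and \ref{negative}, gives $\sym_d(\rho)\ge d^3/18-O(d^{5/2})$. By Section \ref{sec:pre}, all six elements outside $H$ have the same symplectic cost as $\rho$. \qed

\end{document}
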